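\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[boxruled,vlined]{algorithm2e}
\usepackage{enumitem}

\newcommand{\reals}{\ensuremath{\mathbb{R}}}
\newcommand{\ground}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A short proof of the $(k+3)/2$-approximation for monotone submodular $k$-set packing and general $k$-exchange systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ward \cite{Ward-2012} proved that a monotone submodular function can be maximized over a $k$-exchange system to within a factor of $(k+3)/2+\epsilon$, deterministically and in time polynomial in $\epsilon^{-1}$ and the size $n$ of the ground set, for fixed $k$. We give a short, self-contained proof of this theorem, based on a simpler local search. Each element receives a weight when it enters the solution and keeps that weight until it leaves, and a single linear inequality decides whether an exchange is made. The approximation ratio then follows by double counting, and convergence follows from $(u-t)^2\ge 0$. The bound on the number of improvements also drops, from $O(n^3\epsilon^{-2})$ to $O(n^2\epsilon^{-2}\log n)$.
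\end{abstract}

\section{Introduction}

An instance of monotone submodular $k$-set packing consists of a family $\ground$ of $n$ sets of size at most $k$ and a monotone submodular function $f:2^\ground\to\reals_+$. The task is to choose pairwise disjoint members of $\ground$ so as to make $f$ as large as possible. Taking $f$ to be cardinality, or a linear function, gives the unweighted and weighted versions of the problem.

Local search with exchanges of bounded size has ratio $k/2+\epsilon$ in the unweighted version \cite{Hurkens-1989}, but no better than $k-1$ in the weighted one \cite{Arkin-1997}. Chandra and Halld\'orsson \cite{Chandra-1999} reached $2(k+1)/3+\epsilon$ for weights by selecting exchanges greedily. Berman \cite{Berman-2000} reached $(k+1)/2+\epsilon$ with a \emph{non-oblivious} search, which measures progress by the sum of the squared weights instead of the objective.

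Feldman, Naor, Schwartz, and Ward \cite{Feldman-2011} isolated the property of set packing on which such arguments rest. Recall that an \emph{independence system} on $\ground$ is a nonempty family $\I\subseteq 2^\ground$ closed under taking subsets.

\begin{definition}[$k$-exchange system \cite{Feldman-2011}]
\label{def:k-exchange}
Let $k\ge1$. An independence system $\I$ is a \emph{$k$-exchange system} if, whenever $O,S\in\I$, one can give each $e\in O\setminus S$ a \emph{neighborhood} $Y_e\subseteq S\setminus O$ in such a way that:
\begin{enumerate}[itemsep=0em,topsep=0.5em,leftmargin=0.65in,label={\rm (K\arabic*)}]
\item each $Y_e$ has at most $k$ elements; \label{K1}
\item each $x\in S$ lies in $Y_e$ for at most $k$ elements $e$; \label{K2}
\item $\bigl(S\setminus\bigcup_{e\in C}Y_e\bigr)\cup C\in\I$ for every $C\subseteq O\setminus S$. \label{K3}
\end{enumerate}
\end{definition}

For set packing, one takes $Y_e$ to be the members of $S$ that meet $e$. Other examples are the independent sets of a $(k+1)$-claw free graph and the intersection of $k$ strongly base orderable matroids \cite{Feldman-2011}. We study the maximization of $f$ over an arbitrary $k$-exchange system, given a value oracle for $f$ and a membership oracle for $\I$. In particular, the algorithm has no access to the neighborhoods $Y_e$.

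\subsection{Related Work}

For this problem the greedy algorithm has ratio $k+1$ \cite{Fisher-1978}. Feldman et al.\ \cite{Feldman-2011} obtained $k+\epsilon$ for $k\ge2$, and extended Berman's ratio to all $k$-exchange systems when $f$ is linear. Ward \cite{Ward-2012} then proved the theorem considered here: there is a deterministic $((k+3)/2+\epsilon)$-approximation algorithm that makes $O(n^3\epsilon^{-2})$ improvements and runs in time $O(\epsilon^{-2}k^2n^{k^2+4})$. His is the closest earlier work, and the only proof of this theorem that we know.

Later research has gone in two directions. For linear objectives, Berman's ratio for set packing has been improved repeatedly \cite{Neuwohner-2023,Thiery-2023,Singer-2026,Taziki-2026}, and a recent preprint of Hajiaghayi and Mittal \cite{Hajiaghayi-2026} gives $(1/4+o(1))k$. For monotone submodular objectives over $k$ arbitrary matroids, Feldman and Ward \cite{Feldman-2026} obtained a ratio of about $0.819k$, and Singer and Thiery \cite{Singer-2026} obtained $k/2+o(k)$, also for matroid $k$-parity. None of these results implies Ward's theorem.

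Our proof borrows several ideas. Recording the marginal value of an element on arrival, and never revising it, comes from the streaming algorithms of Chakrabarti and Kale \cite{Chakrabarti-2015}. The exchanges that we analyze, which group optimal elements by their heaviest neighbor, are those of \cite{Berman-2000,Feldman-2011,Ward-2012}; see also \cite{Chandra-1999}. The plan of using a linear acceptance rule, with squared weights as a certificate of progress, is already present in Berman's \textsc{WishfulThinking} algorithm \cite{Berman-2000}. His rule, however, is stated in terms of the weight and the neighborhood of each entering element. In our setting the first is not fixed and the second is not available. Singer and Thiery \cite{Singer-2026} compare, as we do, the joint gain of the entering elements with the weights of the leaving ones, but with a different threshold and a different analysis.

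\subsection{Our Contribution}

We reprove Ward's theorem for every $k\ge1$ and every $k$-exchange system, with the smaller running time $O(\epsilon^{-2}k^2n^{k^2+3}\log n)$. The proof uses only the definitions. Its new ingredient is the acceptance test \eqref{eq:test}, which is linear and mentions neither neighborhoods nor the weights of the entering elements. Combined with weights that are never revised, it removes three parts of the argument in \cite{Ward-2012}.
\begin{itemize}[itemsep=0.2em]
\item Ward's algorithm maintains an ordering of the ground set, recomputes the weights of the solution in each iteration, and builds a new weight function for each candidate exchange. A lemma is then needed to show that reordering and recomputing never lower a weight. We maintain no ordering and compute weights only for elements that are actually inserted.
\item His locality gap rests on two lemmas that convert inequalities between squared weights into linear ones, element by element, with a separate case for weight zero. Our locality gap is a direct count in which no square appears. All that remains of those lemmas is one use of $(u-t)^2\ge0$ in the proof of convergence.
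\item His weights are rounded, and the rounding error is carried through the analysis. Our weights are exact, and one slack term in the test accounts for $\epsilon$.
\end{itemize}

\section{A First Attempt at a Simpler Algorithm}

This section explains where the test comes from. The proofs use only its notation.

Write $f(A\mid S)=f(S\cup A)-f(S)$, and $f(e\mid S)$ when $A=\{e\}$. Submodularity says that $f(e\mid S)\ge f(e\mid T)$ whenever $S\subseteq T$ and $e\notin T$, and monotonicity says that these marginals are nonnegative. Submodularity also gives
\begin{equation}
\label{eq:subadd}
f(A\cup A'\mid S)\le f(A\mid S)+f(A'\mid S)\qquad\text{for disjoint }A,A'.
\end{equation}
For weights $w$ on a set $B$, put
\[
w(B)=\sum_{x\in B}w(x),\qquad w^2(B)=\sum_{x\in B}w(x)^2,\qquad \mu(B)=\max_{x\in B}w(x),
\]
with $\mu(\emptyset)=0$.

Suppose that each element of the current solution $S$ carries as its weight the marginal value it had when it was inserted. The obvious rule is to bring in a set $A$ in place of $B\subseteq S$ whenever $f(A\mid S)>w(B)$. For linear $f$ this is ordinary local search, so its ratio is no better than $k-1$ \cite{Arkin-1997}.

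To gain a factor of two, we would like to charge only half of $w(B)$. We can afford to add a charge of half of $\mu(B)$ for each entering element. Indeed, in the exchanges used by the analysis, the heaviest element of $B$ lies in the neighborhood of every element of $A$. Summing the weights of these neighborhoods counts it $|A|$ times, while $w(B)$ counts it only once. This suggests comparing $f(A\mid S)$ with the \emph{average} of $w(B)$ and $|A|\mu(B)$.

Such a rule can decrease $f$. For linear $f$, it trades three elements of weight $2$ for one of weight $5$, since $5>(6+2)/2$. But the sum of squares rises in this trade, from $12$ to $25$, and we shall see that it always rises.

\section{The New Algorithm}

We first discard all elements $e$ with $\{e\}\notin\I$, and we assume that $n\ge2$ elements remain, as the problem is otherwise trivial. A \emph{$k$-replacement} for $S\in\I$ is a pair $(A,B)$ such that
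\[
A\subseteq\ground\setminus S,\qquad B\subseteq S,\qquad 1\le|A|\le k,\qquad |B|\le k^2-k+1,\qquad (S\setminus B)\cup A\in\I.
\]
We call it \emph{improving} if
\begin{equation}
\label{eq:test}
f(A\mid S)>\frac{w(B)+|A|\,\mu(B)}{2}+|A|\,\alpha,\qquad\text{where }\alpha=\frac{\epsilon f(S)}{n}.
\end{equation}
Algorithm \ref{alg:main} applies improving replacements for as long as it can. The set $S$ is independent at the start of every iteration. An element that leaves $S$ and later returns receives a new weight.

\begin{algorithm}[ht]
\caption{Local Search with Recorded Weights}
\label{alg:main}
\DontPrintSemicolon
\KwIn{Ground set $\ground$, oracles for $\I$ and $f$, and $\epsilon\in(0,1)$}
Choose $e^*\in\ground$ maximizing $f(e^*\mid\emptyset)$\;
$S\gets\{e^*\}$ and $w(e^*)\gets f(e^*\mid\emptyset)$\;
\While{there is an improving $k$-replacement $(A,B)$ for $S$}{
  \ForEach{$a\in A$, in any order}{
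    $w(a)\gets f(a\mid S)$\;
    $S\gets S\cup\{a\}$\;
  }
  $S\gets S\setminus B$\;
}
\Return $S$\;
\end{algorithm}

\section{Analysis of Algorithm \ref{alg:main}}

We bound the locality gap first and the running time second. Every weight is a marginal value of $f$, so it lies between $0$ and $M=f(e^*\mid\emptyset)$. Both parts also use the following standard fact.

\begin{lemma}
\label{lem:weights}
At the start of every iteration, $w(S)\le f(S)$.
\end{lemma}
\begin{proof}
List $S$ as $s_1,\dots,s_m$ in order of most recent insertion. The elements $s_1,\dots,s_{i-1}$ were all present when $s_i$ received its weight, so $w(s_i)\le f(s_i\mid\{s_1,\dots,s_{i-1}\})$ by submodularity. These bounds add up to $f(S)-f(\emptyset)\le f(S)$.
\end{proof}

\begin{theorem}
\label{thm:gap}
If Algorithm \ref{alg:main} returns $S$, then $f(O)\le\left(\frac{k+3}{2}+\epsilon\right)f(S)$ for every $O\in\I$.
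\end{theorem}
\begin{proof}
Take neighborhoods $Y_e$, for $e\in O\setminus S$, as in Definition \ref{def:k-exchange}. If $Y_e=\emptyset$, then $(\{e\},\emptyset)$ is a $k$-replacement by \ref{K3}. It is not improving, so
\begin{equation}
\label{eq:free}
f(e\mid S)\le\alpha.
\end{equation}
Assign every other $e\in O\setminus S$ to one heaviest element of $Y_e$. Let $P_x$ be the set of elements assigned to $x\in S$, and let $N_x=\bigcup_{e\in P_x}Y_e$.

Suppose that $P_x\ne\emptyset$. Each $Y_e$ with $e\in P_x$ contains $x$, and contains nothing heavier. Hence $|P_x|\le k$ by \ref{K2} and $|N_x|\le1+k(k-1)$ by \ref{K1}, so $(P_x,N_x)$ is a $k$-replacement by \ref{K3}. Moreover,
\[
\mu(N_x)=w(x)\qquad\text{and}\qquad w(N_x)\le w(x)+\sum_{e\in P_x}\bigl(w(Y_e)-w(x)\bigr).
\]
Since $(P_x,N_x)$ is not improving,
\begin{equation}
\label{eq:group}
f(P_x\mid S)\le\frac{w(N_x)+|P_x|\,w(x)}{2}+|P_x|\,\alpha
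\le\frac12\Bigl(w(x)+\sum_{e\in P_x}w(Y_e)\Bigr)+|P_x|\,\alpha.
\end{equation}

The singletons in \eqref{eq:free} and the nonempty sets $P_x$ partition $O\setminus S$. We add their inequalities, using monotonicity and \eqref{eq:subadd} on the left and then \ref{K2} on the right:
\[
f(O)-f(S)\le f(O\setminus S\mid S)
\le\frac12\Bigl(w(S)+\sum_{e\in O\setminus S}w(Y_e)\Bigr)+n\alpha
\le\frac{k+1}{2}\,w(S)+\epsilon f(S).
\]
The theorem now follows from Lemma \ref{lem:weights}.
\end{proof}

It remains to show that the algorithm stops quickly.

\begin{lemma}
\label{lem:progress}
Applying an improving $k$-replacement $(A,B)$ to $S$ increases $w^2(S)$ by at least $\alpha^2$.
\end{lemma}
\begin{proof}
Here $S$ and $\alpha$ denote the values before the replacement. The elements of $S\setminus B$ keep their weights, and the new weights of $A$ telescope to $w(A)=f(A\mid S)$. With $t=\mu(B)+\alpha$, the test \eqref{eq:test} therefore reads
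\[
2w(A)-|A|\,t>w(B)+|A|\,\alpha.
\]
Apply $u^2\ge t(2u-t)$ to each new weight $u$. As $|A|\ge1$, we get
\[
w^2(A)\ge t\bigl(2w(A)-|A|\,t\bigr)\ge\bigl(\mu(B)+\alpha\bigr)\bigl(w(B)+\alpha\bigr)\ge\mu(B)\,w(B)+\alpha^2\ge w^2(B)+\alpha^2.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:runtime}
Algorithm \ref{alg:main} makes at most $2n^2\epsilon^{-2}\ln n$ improvements.
\end{theorem}
\begin{proof}
If $M=0$, then $f$ is constant and no replacement is improving, so let $M>0$. By Lemma \ref{lem:weights}, $w^2(S)\le w(S)^2\le f(S)^2$, and so $\alpha^2\ge(\epsilon/n)^2\,w^2(S)$. By Lemma \ref{lem:progress}, each improvement thus multiplies $w^2(S)$ by at least $1+(\epsilon/n)^2$. Since $w^2(S)$ starts at $M^2$ and never exceeds $nM^2$, the number of improvements is at most $\ln n/\ln\bigl(1+(\epsilon/n)^2\bigr)\le2n^2\epsilon^{-2}\ln n$.
\end{proof}

An iteration examines $O(n^k\cdot n^{k^2-k+1})=O(n^{k^2+1})$ pairs $(A,B)$. Each pair takes $O(k^2)$ steps, where, as in \cite{Ward-2012}, an oracle call or an arithmetic operation counts as one step. Together with Theorems \ref{thm:gap} and \ref{thm:runtime}, this gives Ward's theorem with a smaller time bound.

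\begin{corollary}
For every $k\ge1$ and $\epsilon\in(0,1)$, Algorithm \ref{alg:main} is a deterministic $\left(\frac{k+3}{2}+\epsilon\right)$-approximation algorithm for maximizing a monotone submodular function over a $k$-exchange system, and it runs in time $O(\epsilon^{-2}k^2n^{k^2+3}\log n)$.
\end{corollary}

\section{Open Questions}

We do not know whether Theorem \ref{thm:gap} is tight for Algorithm \ref{alg:main}. Its proof uses only replacements whose entering elements share a heaviest neighbor, whereas the algorithm considers all $k$-replacements.

Lemma \ref{lem:progress} uses neither the exchange property nor the size bounds on $A$ and $B$. The number of improvements is therefore polynomial in every independence system and for replacements of any size. It would be interesting to know whether the same test yields a ratio of $k/2+O(1)$ for general matroid $k$-parity, where neighborhoods satisfying \ref{K1}--\ref{K3} need not exist.

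\end{document}
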